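\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{propdef}[thm]{Proposition-Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}

\title[Dehornoy's class of indecomposable solutions]{The sharp bound on Dehornoy's class for indecomposable solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

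\begin{document}
\begin{abstract}
We prove that Dehornoy's class of an indecomposable cycle set of size $n$ is at most $n$, which settles a conjecture recorded by Feingesicht. When the permutation group is nilpotent, the class divides $n$. We deduce that the order of the diagonal map and the product of the primes dividing the order of the permutation group are also at most $n$. The proof treats the permutation brace as an affine space and follows all its Sylow subgroups along a single chain of block systems.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The study of set-theoretical solutions of the Yang--Baxter equation goes back to a problem of Drinfeld (\cite{drinfeld}). The finite involutive non-degenerate ones were investigated by Etingof, Schedler and Soloviev (\cite{ess}), who singled out the indecomposable solutions as the building blocks of the theory, and Rump (\cite{rump}) encoded them as cycle sets. Their structure groups are Garside groups (\cite{chouraqui}). To a solution of size $n$, Dehornoy (\cite{rcc}) attached an integer $d$, its class, and a quotient of the structure group of order $d^n$, its germ, which is the analogue of the Coxeter group of a spherical Artin--Tits group. Feingesicht (\cite{fei}) studied how large $d$ can be, and recorded the following conjecture, credited there to a personal communication:
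\begin{conj*}
An indecomposable cycle set of size $n$ has class $d\leq n$.
\end{conj*}
Lebed, Ram\'irez and Vendramin (\cite{lrv}) identified $d$ with the additive exponent of the permutation brace $\G$. Using this description, Castelli and Ram\'irez (\cite{cr}) verified the conjecture for several families. We are not aware of an earlier proof even when $\G$ is a $p$-group. A further difficulty is that the inequality does not hold prime by prime, since $d$ can have prime factors that do not divide $n$ (\cite{fei,castelli,co}). We prove the conjecture in general (Theorem \ref{main}):
\begin{thm*}
Let $S$ be an indecomposable cycle set of size $n$ and class $d$. Then $d\leq n$. If the permutation group of $S$ is nilpotent, then $d$ divides $n$.
\end{thm*}
The bound is attained for every $n$. It comes from a result on permutation groups (Theorem \ref{series}), which contains the following statement:
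\begin{thm*}
Let $G$ be a solvable transitive group of permutations of a finite set $X$, and let $B$ be a finite quotient of the module $\Z[X]$. If there is a surjective $1$-cocycle $G\to B$, then the exponent of $B$ is at most $|X|$.
\end{thm*}
The idea is to collapse a minimal system of blocks of $X$, while dividing the exponent of $B$ by at most the size of a block. As in \cite{fei} we separate the Sylow subgroups of $B$, and multiplication by an integer, which is the cabling of \cite{lrv}, is used throughout. One kind of block system, which we call rigid, resists this descent. We handle it by showing that it forces large normal subgroups to act freely.

Section 1 collects the tools: cycle sets, braces, affine actions, and the layers of a solvable permutation group.
Section 2 sets up the descent for one prime.
Section 3 deals with rigid layers.
Section 4 puts the primes together, proves the conjecture, and gives consequences and examples.

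\section{Preliminaries}
In this section we translate the class into the language of affine actions, and prove the general facts on such actions and on permutation groups that will be needed. For Hall subgroups, system normalizers and coprime action we refer to \cite{dh}.

\subsection{Cycle sets and braces}
\begin{defi}[\cite{rump}]
A cycle set is a set $S$ with an operation $*$ such that the maps $\psi(s)\colon t\mapsto s*t$ are bijective and $(s*t)*(s*u)=(t*s)*(t*u)$ for all $s,t,u\in S$. Its permutation group $\G$ is generated by the $\psi(s)$. It is indecomposable if $\G$ is transitive on $S$.
\end{defi}
\begin{defi}[\cite{rump07,cedo}]
A brace is a group with a second, abelian, group law $+$ such that $a(b+c)+a=ab+ac$. The formula $\lambda_a(b)=ab-a$ defines an action of the first group on the second by automorphisms.
\end{defi}
All our cycle sets are finite. The structure group $\langle S\mid s(s*t)=t(t*s)\rangle$ is a brace with additive group $\Z^S$, in which $\lambda_s^{-1}(t)=s*t$. \emph{Dehornoy's class} is the least $d\geq1$ such that $\lambda_{ds}=\mathrm{id}$ for all $s\in S$. We only need the following facts.
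\begin{prop}[\cite{ess,cedo,lrv}]\label{facts}
The group $\G$ is solvable. It has a brace structure for which $s\mapsto\psi(s)^{-1}$ extends to a surjection of $\G$-modules $\Z[S]\to(\G,+)$, where $\G$ acts on $(\G,+)$ by $\lambda$. The class $d$ is the exponent of $(\G,+)$.
\end{prop}
In particular, left multiplication $b\mapsto a+\lambda_a(b)$ is a transitive affine action of $\G$ on $(\G,+)$.

\subsection{Affine actions}
From now on all groups are finite and solvable. Let $B$ be an abelian $p$-group. An affine action of a group $H$ on $B$ is written $h\cdot b$ and its linear part is written $hv$, so that $h\cdot(b+v)=h\cdot b+hv$. The words \emph{point}, \emph{free} and \emph{transitive} refer to the affine action. The words \emph{vector}, \emph{submodule} and \emph{centralize}, and the notation $B^H$, refer to the linear one.

If $V$ is a submodule, then $H$ acts affinely on $B/V$, and the stabilizer of a coset $b+V$ acts affinely on that coset. Both actions are transitive if the original one is. The action \emph{on $kB$} always means the quotient action $h\cdot kb=k(h\cdot b)$, and should not be confused with an action on a coset $b+kB$.

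If $i=\sum n_hh$ lies in the augmentation ideal of $\Z[H]$, we put $i\cdot b=\sum n_h(h\cdot b)$. Then $r(i\cdot b)=(ri)\cdot b$ for $r\in\Z[H]$. If $g^p=1$ we put $\nu_g=1+g+\dots+g^{p-1}$, and we note that $g-1$ divides $p-\nu_g$. Three standard observations will be used repeatedly.
\begin{enumerate}[label=(A\arabic*)]
\item The orbits of a normal subgroup of a transitive group have equal size. In particular, a normal $p'$-subgroup of a transitive group of $p$-power degree acts trivially.
\item If $g^p=1$ and $g\cdot b=b+e$ with $ge=e$, then $pe=0$, so $g$ fixes a point of $pB$.
\item (Frattini argument.) If $Q$ is a Hall subgroup of a normal subgroup $M$ of $H$, then $H=MN_H(Q)$, and $N_H(Q)$ is transitive on the fixed points of $Q$ in any transitive $H$-set.
\end{enumerate}

\begin{lem}\label{modp}
A $p$-group that acts freely on $pB$ acts freely on $B/pB$.
\end{lem}
\begin{proof}
Suppose that $g$ has order $p$ and $g\cdot b-b=pv$. Then $\nu_gpv=0$. Writing $p-\nu_g=(g-1)f$, we get $p^2v=p(g-1)fv$. Hence $g$ fixes the point $p(b-fv)$ of $pB$.
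\end{proof}

The next lemma uses the link between abelian transitive affine groups and radical rings (\cite{cds}).
\begin{lem}\label{ring}
If an abelian $p$-group $P$ is transitive on $B$, then $b+p^2B\subseteq P^p\cdot b$ for all $b$. In particular, $p^2B=0$ if $P$ is elementary abelian.
\end{lem}
\begin{proof}
Let $J$ be the augmentation ideal of $\Z[P]$ modulo the kernel of $i\mapsto i\cdot b$. It is a commutative nilpotent ring, isomorphic to $B$ as a module, and $P$ maps onto $1+J$. We have $(1+py)^p=1+p^2(y+y^2f(y))$ for an integer polynomial $f$. By nilpotency, $y\mapsto y+y^2f(y)$ is injective on $J$, hence bijective. So every element of $1+p^2J$ is a $p$-th power.
\end{proof}

We now give our criterion for freeness. Step 2 of its proof is an argument on matrix spaces spanned by matrices of rank one, in the spirit of \cite{lovasz,iks}.
\begin{prop}\label{thin}
Let $H$ be transitive on $B$ and let $E$ be an elementary abelian normal $p$-subgroup of $H$. Call a vector \emph{thin} if its $E$-orbit has at most $p$ elements. Suppose that every non-trivial element of $E$ moves some thin vector. Then $E$ acts freely on $B$, and no translation by a non-zero vector of $B^E$ preserves all the $E$-orbits of points.
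\end{prop}
\begin{proof}
In a counterexample there is a vector $e\in B^E$, possibly zero, such that
\begin{equation}\label{bad}
\text{for every $b\in B$ there is $s\in E\setminus\{1\}$ with $s\cdot b=b+e$.}
\end{equation}
Take one with $|B|+|E|$ minimal. Passing to a Sylow subgroup, we may assume that $H$ is a $p$-group. The thin vectors generate a submodule containing $e$, and we could restrict to one of its cosets. So they generate $B$.

\emph{Step 1: $s\cdot b-b\in B^E$ for all $s\in E$ and $b\in B$.}
Let $E(b)$ be the stabilizer in $E$ of $b+B^E$. These groups are conjugate, so they have the same order. We show that $E(b+y)=E(b)$ when $y$ is thin. This is clear if $(s-1)y\in B^E$ for all $s\in E(b)$. Otherwise there is $s\in E(b)$ with $(s-1)^2y\neq0$, and $E$ acts on $\Z[E]y$ through $\langle s\rangle$. Let $s'\in E(b+y)$. Applying $s-1$ to the vector $(s'-1)\cdot b+(s'-1)y\in B^E$ and using commutativity gives $(s-1)(s'-1)y=0$, which forces $s'y=y$. Thus $E(b+y)\subseteq E(b)\setminus\{s\}$, which is impossible. So $E(b)$ does not depend on $b$. It is a normal subgroup satisfying \eqref{bad}, hence equals $E$.

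\emph{Step 2: the $E$-orbits are the cosets of a subgroup $D\neq0$.}
By Step 1, $c_b(s)=s\cdot b-b$ is a linear map from $E$ to the $\F_p$-space $V=\{v\in B^E\mid pv=0\}$. Its rank $\rho$ does not depend on $b$. Let $y_1,\dots,y_r$ be the thin vectors outside $B^E$. Then $(s-1)y_i=\chi_i(s)v_i$, where $0\neq v_i\in V$ and the $\chi_i$ span the dual of $E$. The maps $c_b$ are exactly the values on $\F_p^r$ of
$$c(t)=c_0+\sum_it_i\,\chi_i\otimes v_i.$$
The minors of $c(t)$ have degree at most one in each $t_i$, and this remains true after adding a constant column. A polynomial of this kind which vanishes on $\F_p^r$ is zero. Hence $c(t)$ has rank $\rho$ over $K=\F_p(t_1,\dots,t_r)$, and a vector of $V$ lies in its image if and only if it lies in $D=\bigcap_b\operatorname{im}c_b$.

Suppose that $s\in E\otimes K$ satisfies $c(t)s\in D\otimes K$ and $\chi_i(s)\neq0$. Then $v_i$ lies in the image of the map obtained from $c(t)$ by substituting $t_i+1$ for $t_i$, so $v_i\in D$. Therefore $c(t)^{-1}(D\otimes K)$ is defined by the conditions $c_0(s)\in D\otimes K$ and $\chi_i(s)=0$ for $v_i\notin D$. It is thus equal to $E'\otimes K$ for a subgroup $E'$ contained in every $c_b^{-1}(D)$. Comparing dimensions gives $E'=c_b^{-1}(D)$ for all $b$. Since $D$ is a submodule containing $e$, the group $E'$ is normal and satisfies \eqref{bad}. So $E'=E$. Hence every $c_b$ has image $D$, and all the $v_i$ lie in $D$.

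\emph{Step 3.}
Suppose that $|E|>|D|$. A subgroup of index $p$ in $E$ which is normal in $H$ acts freely by minimality. Its orbits are then the cosets of $D$, so it is a smaller counterexample. Thus each $c_b\colon E\to D$ is bijective, and $\det c(t)$ has no zero on $\F_p^r$. Its coefficient of $t_i$ therefore vanishes at all values in $\F_p$ of the other variables, and so $\det c(t)$ is a non-zero constant.

Now choose, over $\overline{\F}_p$, a linear form $u$ on $D$ with $u(v_i)\neq0$ for all $i$. Since the $\chi_i$ span the dual of $E$, the form $uc_0+\sum_it_iu(v_i)\chi_i$ is zero for some $t\in\overline{\F}_p^{\,r}$. Then $\det c(t)=0$, a contradiction.
\end{proof}

\subsection{Layers}
For the rest of the article, $G$ is a solvable group acting faithfully and transitively on a finite set $X$.
\begin{defi}
Among the partitions of $X$ into the orbits of a non-trivial normal subgroup of $G$, take one that is minimal for refinement. Its parts are called blocks, and the kernel $N$ of the action of $G$ on the set $X/N$ of blocks is called a layer.

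A series is a chain $1=N_0<N_1<\dots<N_r=G$ in which each $N_l/N_{l-1}$ is a layer of $G/N_{l-1}$ acting on $X/N_{l-1}$.
\end{defi}
For every normal subgroup $M\neq1$ there is a layer \emph{below} $M$, meaning that its blocks refine the $M$-orbits. The product of the block sizes along a series is $|X|$.

Let $N$ be a layer. Every non-trivial normal subgroup of $G$ contained in $N$ is transitive on each block. Fix a minimal one, $A$. It is an elementary abelian $q$-group for some prime $q$, and we call $N$ a \emph{$q$-layer}. Each block is an affine space $A/A_x$ of size $q^j$, and $N=AN_x$. The group $C_N(A)$ induces on each block the same permutations as $A$, so it is an elementary abelian $q$-group. If $N$ is a $q$-group, then $N=C_N(A)$ and we call $N$ \emph{pure}. Otherwise we call it \emph{mixed}.

\begin{lem}\label{unique}
A Hall $q'$-subgroup $Q$ of a mixed $q$-layer $N$ fixes exactly one point in each block.
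\end{lem}
\begin{proof}
The group $N/C_N(A)$ is non-trivial, and has no non-trivial normal $q$-subgroup because $A$ is a simple $G$-module. So $Y=O_{q'}(N/C_N(A))$ is non-trivial, and $C_A(Y)=1$. The image of $Q$ contains $Y$, so $C_A(Q)=1$. As a block has $q$-power size, $Q$ fixes one of its points $x$. By coprime action it has no other fixed point on $A/A_x$.
\end{proof}

\begin{propdef}\label{weight}
To each layer $N$ with blocks of size $q^j$ one can attach a positive integer $w(N)$, its weight, with the following properties, where $w_p(N)$ is the $p$-part of $w(N)$.
\begin{enumerate}[label=(\roman*)]
\item $w(N)=q^j$ if $N$ is pure, and $w(N)<q^j$ if $N$ is mixed.
\item Let $P$ be a $p$-subgroup of $N$ normalizing a Hall $p'$-subgroup of $N$. Then the exponent of $P$ divides $w_p(N)$. If $N$ is pure or $w_p(N)=p$, then $P$ is elementary abelian.
\end{enumerate}
\end{propdef}
\begin{proof}
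The pure case is clear. Let $N$ be mixed and let $D$ be a system normalizer of $N$. By the theorems of P.~Hall (\cite[Ch.~I, \S5]{dh}), $D$ is nilpotent and unique up to conjugacy in $N$; for each prime $p$ it normalizes a Hall $p'$-subgroup of $N$, and its Sylow subgroup $D_p$ is a Sylow $p$-subgroup of the normalizer of that Hall subgroup.

By Lemma \ref{unique}, $D$ fixes a point in each block, so it acts there as a subgroup $\overline D$ of $\mathrm{GL}_j(q)$. As $G=NN_G(D)$, the groups obtained on the different blocks are isomorphic, and $D$ embeds in their product. Let $w(N)$ be the largest order of an abelian subgroup of $\overline D$ with two generators. Two commuting $j\times j$ matrices over a field generate a unital algebra of dimension at most $j$ (Gerstenhaber, \cite{gerst}). Hence $w(N)<q^j$.

Since $\overline D$ is nilpotent, $w_p(N)$ is the largest order of an abelian subgroup of $\overline D_p$ with two generators. So it is a multiple of the exponent of $\overline D_p$, and $w_p(N)=p$ forces $|\overline D_p|=p$. This gives (ii), as $P$ is conjugate to a subgroup of $D_p$.
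\end{proof}

Finally, consider an affine space of dimension $j\geq1$ over $\F_p$. In the free abelian group on its points, let $\sigma$ be the sum of all the points, and call \emph{hyperplane sum} the sum of the points of an affine hyperplane. Counting the hyperplanes through a point $x$ gives
\begin{equation}\label{radon}
p^{j-1}x=\sum_{y\ni x}y-\frac{p^{j-1}-1}{p-1}\,\sigma,
\end{equation}
where $y$ runs over the corresponding hyperplane sums. The block sums and hyperplane sums of a pure $p$-layer are the elements of $\Z[X]$ obtained in this way from its blocks.

\section{Sylow subgroups and descent}
We fix a prime $p$. The aim of this section is to pass from $X$ to $X/N$ while dividing the $p$-part of the exponent by at most $w_p(N)$. Braces are not preserved by the operations involved, so we work with a more flexible object.

\subsection{Systems}
\begin{defi}
A $p$-system for $(G,X)$ consists of a subgroup $H\leq G$ of $p$-power index, an abelian $p$-group $B$ with a transitive affine action of $H$, and a surjection of $H$-modules $f\colon\Z[X]\to B$, such that $\ker(pf)$ is $G$-invariant. If $pB=0$, we also require $\ker f$ to be $G$-invariant.

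The exponent of the system is the exponent $p^m$ of $B$. A series $(N_l)$ bounds the system if $p^m\leq\prod_lw_p(N_l/N_{l-1})$.
\end{defi}
We omit $f$ from the notation. Thus $pB$ is a $G$-module, although $B$ need not be one, and every $x\in X$ has order $p^m$ in $B$. The stabilizer in $H$ of a point of $B$ has $p$-power index in $G$, so it contains a Hall $p'$-subgroup of $G$.

For $m\geq1$ put $U=p^{m-1}B$. Factoring out a maximal $G$-submodule of $U$ gives a system with the same exponent. \emph{Whenever we consider a system, we first make this replacement, so that $U$ is a simple $G$-module.}

\begin{ex}\label{bracesystem}
Let $S$ be an indecomposable cycle set. By Proposition \ref{facts}, the quotient of $(\G,+)$ by its $p'$-part is a $p$-system for $(\G,S)$, with $H=\G$. Its exponent is the $p$-part of $d$.
\end{ex}

We fix a $p$-system of exponent $p^m$ until the end of Section 3.
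\begin{defi}
A layer with blocks of size $p^j$ is rigid if it is pure, $m\geq j+2$, and $p^{m-j-1}\sigma=0$ in $B$ for its block sums $\sigma$.
\end{defi}

\begin{lem}\label{bottom}
Let $N$ be a pure layer with blocks of size $p^j$.
\begin{enumerate}[label=(\roman*)]
\item If $N$ moves the vector $py\in pB$ for some hyperplane sum $y$, then $H\cap N$ acts freely on $pB$.
\item If $N$ is rigid, it moves $p^{m-j-1}y$ for some hyperplane sum $y$. In particular (i) applies.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The elements of $N$ fixing all the vectors $py$ form a normal subgroup of $G$. If it were non-trivial, it would induce on each block the same permutations as $N$, contrary to the hypothesis. The vectors $py$ are thin for $H\cap N$, so Proposition \ref{thin} applies to $pB$.

(ii) Suppose not. A block is a union of $p$ parallel hyperplanes, so $p^{m-j}y=p^{m-j-1}\sigma=0$ for every $y$. Then \eqref{radon} gives $p^{m-1}x=0$, which is false.
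\end{proof}

\begin{prop}\label{descent}
Let $N$ be a layer with blocks of size $q^j$. If $N$ is a pure $p$-layer, assume that $m\geq j+2$ and that $N$ is not rigid. Then $(G/N,X/N)$ has a $p$-system of exponent at least $p^m/w_p(N)$.
\end{prop}
\begin{proof}
\emph{Case 1: $N$ is not a pure $p$-layer.} Choose a Hall $p'$-subgroup $Q$ of $N$ which lies in $H$ and fixes the point $0$.

If $q\neq p$, then $A\leq H$ acts trivially on $B$ by (A1), so $f$ is constant on each block. Put $H'=H$ and $B'=B$.

If $q=p$, Lemma \ref{unique} identifies $X/N$ with $X^Q$, compatibly with the action of $N_G(Q)$, which maps onto $G/N$. Let $B'$ be generated by the image of $X^Q$. By (A3), $N_H(Q)$ is transitive on $B^Q$ and $N_H(Q)N=HN$. Let $H'$ be the stabilizer in $N_H(Q)$ of the coset $0+B'$.

In both situations $B'$ has exponent $p^m$, the group $H'$ is transitive on it, and $H'N$ has $p$-power index in $G$. Moreover $H'\cap N$ centralizes $B'$, so it acts by translations. The kernel of this action contains $Q$. By (A3), all these translations come from a Sylow $p$-subgroup of $N_{H'\cap N}(Q)$, so they are killed by $w_p(N)$. Hence $H'N/N$ acts on $w_p(N)B'$. This is the required system, the invariance conditions being inherited from $B$.

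\emph{Case 2: $N$ is a pure $p$-layer fixing $py$ for every hyperplane sum $y$.} Let $V_0\leq B$ be generated by the differences of two points in the same block, and let $V_1$ be generated by the differences of two parallel hyperplane sums. Then $pV_1=0$, and $p^{j-1}V_0\subseteq V_1$ by \eqref{radon}. In particular $N$ centralizes $p^jB$. An element $g\in H\cap N$ permutes each parallel class trivially or cyclically, so $\nu_gV_1=0$.

The group $H\cap N$ acts on $B/V_0$ by translations. So the vectors $e=g\cdot0+v$, with $g\in H\cap N$ and $v\in V_0$, form an $H$-submodule $V$. For such a vector, $\nu_g(g\cdot0)=0$ and hence $\nu_gp^{j-1}e=0$. If moreover $e\in pB$, then $g$ fixes $p^{j-1}e$, and so $p^je=0$.

The $G$-submodule $V'$ of $pB$ generated by $V\cap pB$ is therefore killed by $p^j$. Put $B'=B/(V+V')$. The group $HN/N$ acts transitively on $B'$, which is a quotient of $\Z[X/N]$. Furthermore $pB'=pB/V'$ is a $G$-module of exponent at least $p^{m-j-1}\geq p$. So $B'$ is a system of exponent at least $p^{m-j}$.

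\emph{Case 3: $N$ is a pure $p$-layer moving some $py$.} Let $B'$ be generated by the block sums, and let $H'$ be the stabilizer in $H$ of the coset $0+B'$. The group $H'\cap N$ acts on this coset by translations, so it is trivial by (A2) and Lemma \ref{bottom}. Sending each block to its sum makes $B'$ a system for $(G/N,X/N)$, with group $H'N/N$. Its exponent is at least $p^{m-j}$ because $N$ is not rigid.
\end{proof}

\subsection{Layers of weight prime to \texorpdfstring{$p$}{p}}
Fix a series $(N_l)_{0\leq l\leq r}$ and assume $m\geq1$. We write $L_l=N_l/N_{l-1}$, we let $A_l\leq L_l$ be the chosen minimal normal subgroup of $G/N_{l-1}$, and we put
$$w_l=w_p(L_l),\qquad H_l=H\cap N_l,\qquad L'_l=H_l/H_{l-1}.$$
Thus $L_l'$ is a subgroup of $p$-power index in $L_l$. If $w_l=1$, its Hall $p'$-subgroups are self-normalizing by Proposition-Definition \ref{weight}. Then (A3) gives:
\begin{equation}\label{one}
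\text{a Hall $p'$-subgroup of $L_l'$ fixes at most one point of any transitive $L'_l$-set.}
\end{equation}

\begin{lem}\label{transl}
Let $c$ be the largest index such that $N_c$ centralizes $U$. Let $i\leq c$ and suppose that $w_l=1$ for $i<l\leq c$. Let $\overline B$ be a quotient of the $H$-module $B$, and let $Z$ be a submodule of $\overline B$ isomorphic to an $H$-submodule of $U$. Then the translations by $Z$ preserve every $H_i$-orbit of points of $\overline B$.
\end{lem}
\begin{proof}
These translations commute with $H_c$, so they act on the orbit spaces $\overline B/H_l$ for $l\leq c$. We first show that they act trivially on $\overline B/H_c$. This is clear if $c=r$. Otherwise $U$ is a quotient of $\Z[X/N_c]$, and $A_{c+1}$ has the same orbits on $X/N_c$ as $L_{c+1}$. So $A_{c+1}$ does not centralize $U$. As $U$ is simple, $A_{c+1}$ is a $p'$-group fixing no non-zero vector of $U$. Hence $A_{c+1}\leq L'_{c+1}$ and $Z=[Z,A_{c+1}]$. By (A1), $A_{c+1}$ acts trivially on $\overline B/H_c$, and therefore so does $Z$.

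Now suppose that $Z$ acts trivially on $\overline B/H_l$, with $i<l\leq c$. A point $o$ of $\overline B/H_{l-1}$ is fixed by a Hall $p'$-subgroup of $L'_l$, since its orbit has $p$-power size. Its translates by $Z$ lie in the same orbit and are fixed by the same subgroup. They equal $o$ by \eqref{one}.
\end{proof}

\begin{lem}\label{fixed}
Suppose that $w_l=1$ for all $l>k$. Then there are $x\in X$, a Hall $p'$-subgroup $Q$ of $G_xN_k$ and a $p$-subgroup $P$ of $H_k$ such that:
\begin{enumerate}[label=(\roman*)]
\item $Q$ contains a Hall $p'$-subgroup of $G_x$, lies in $H$, and fixes the point $0$;
\item $P$ normalizes $Q$ and is transitive on $B^Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose nested Hall $p'$-subgroups of $G_x\leq G_xN_k\leq G$, and conjugate so that the largest lies in the stabilizer of $0$. This gives (i).

Let $l>k$. The image $Q_l$ of $Q\cap G_x\cap N_l$ in $L_l$ is a Hall $p'$-subgroup of a point stabilizer of $L_l$. If $A_l$ is a $p$-group, then $Q_l$ is a Hall $p'$-subgroup of $L_l$. Otherwise $A_lQ_l$ is one, and $A_l$ acts trivially on $B/H_{l-1}$. In both cases \eqref{one} shows that two points of $B^Q$ in the same $H_l$-orbit are in the same $H_{l-1}$-orbit. Hence $B^Q\subseteq H_k\cdot0$.

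Now $Q$ is a Hall $p'$-subgroup of $H_kQ$, so its normalizer in this group is transitive on $B^Q$ by (A3). Take for $P$ a Sylow $p$-subgroup of this normalizer.
\end{proof}

\begin{prop}\label{small}
Let $N$ be a pure layer with blocks of size $p^j$, and suppose that $m\leq j+1$. Then every series with $N_1=N$ bounds the system.
\end{prop}
\begin{proof}
Otherwise $m=j+1$ and $w_l=1$ for all $l>1$. Apply Lemma \ref{fixed} with $k=1$. Here $Q\leq G_x$, so $x\in B^Q$, and $P$ is elementary abelian. Lemma \ref{ring} gives $m=2$ and $j=1$.

The normal $p$-subgroup $N$ centralizes the simple module $U$. By Lemma \ref{transl}, the translations by $U$ preserve the $H_1$-orbits. The elements of $X$ give thin vectors for $H_1$, so by Proposition \ref{thin} some non-trivial element of $H_1$ centralizes $B$. It permutes some block cyclically. All the points of this block then have the same image $v$, which is a vector of order $p^2$ in the submodule $F=B^{H_1}$.

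Let $F_0=\{u\in F\mid pu=0\}$. Apply Lemma \ref{transl} to $\overline B=B/F_0$ and $Z=F/F_0\cong pF\leq U$. We obtain $g\in H_1$ with $g\cdot0\in v+F_0$. This vector has order $p^2$ and is fixed by $g$, contradicting (A2).
\end{proof}

\section{Rigid layers}
We now study the layers left out by Propositions \ref{descent} and \ref{small}. We first show that they make normal $p$-subgroups act freely, and then that a free action leaves little room for the rest of the group.

\subsection{Free actions}
In this subsection we assume that \emph{every $p$-layer of $G$ is rigid}.
\begin{lem}\label{moves}
Let $1\neq g\in O_p(G)$, and let $N$ be a layer below the normal closure of $g$, with blocks of size $p^j$. Then $g$ moves $p^{m-j-1}y$ for some hyperplane sum $y$ of $N$.
\end{lem}
\begin{proof}
Otherwise the normal closure $M$ of $g$ fixes all these vectors. A hyperplane sum $y$ is the sum of an orbit $A'x$, with $A'\leq A$. Given $a\in A$, there is $h\in M$ with $hx=ax$. As $A$ is central in $O_p(G)$, we get $hy=ay$. So $A$, and hence $N$, fixes all these vectors, contrary to Lemma \ref{bottom}.
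\end{proof}

\begin{prop}\label{free}
Let $M$ be a normal $p$-subgroup of $G$ whose orbits on $X$ have size $p^a$, with $a\leq m-2$. Then $H\cap M$ acts freely on $p^{m-1-a}B$, and in particular on $pB$.
\end{prop}
\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Consider the $G$-modules
$$C=p^{m-1-a}B,\qquad V=\{v\in C\mid p^2v\in C^M\}.$$

\emph{Claim: if $E\leq M$ is elementary abelian, every $g\in E\setminus\{1\}$ moves a vector of $V$ which is thin for $E$.}

Take $N$, $j$ and $y$ as in Lemma \ref{moves}, and put $y_0=p^{m-1-a}y\in C$. Then $g$ moves $p^{a-j}y_0$. The hyperplane defining $y$ is an orbit of size $p^{j-1}$ of a group commuting with $M$, and it lies in an $M$-orbit. So $|My_0|\leq p^{a-j+1}$. The orbit $Ey_0$ is therefore an affine space of dimension $i$, with $1\leq i\leq a-j+1$. By \eqref{radon}, it has a hyperplane sum $y_1\in C$ with
$$p^{a-j-i+1}(g-1)y_1\neq0.$$
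All the vectors of $\Z[E]y_1$ are thin.

If $i\leq a-j$, some multiple $v$ of $(g-1)y_1$ has order $p^2$. It lies in $V$, and $g$ moves it since $\nu_gv=0\neq pv$. If $i=a-j+1$, then $Ey_0=My_0$, and the sum $\nu_gy_1$ of this orbit lies in $C^M$. Take a multiple $v$ of $y_1$ such that $(g-1)v$ has order $p$. Then $p^2v=p\nu_gv\in C^M$, so $v\in V$. This proves the claim.

Next we choose a normal subgroup $M_1<M$ of $G$ with $M/M_1$ elementary abelian. If $M$ centralizes $pC$, Lemma \ref{moves} forces $j=a$. Then $M$ lies in a pure layer, and we take $M_1=1$. Otherwise, let $W$ be maximal among the $G$-submodules of $pC$ such that $M$ does not centralize $pC/W$, and let $M_1$ be the centralizer of $pC/W$ in $M$. The module $[M,pC/W]$ is simple, hence centralized by $M$, so $M/M_1$ is elementary abelian. If the $M_1$-orbits on $X$ have size $p^{a_1}$, then the generators of $pC/W$ coming from $X$ have $M$-orbits of size at most $p^{a-a_1}$. In particular $a_1<a$. By induction, $H\cap M_1$ acts freely on $p^{a-a_1}C$.

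Fix a point $b\in C$. We must show that its stabilizer in $H\cap M$ is trivial.

Suppose first that $M$ does not centralize $pC$ and that $a_1=a-1$. Let $E$ be the stabilizer of $b+pC$ in $H\cap M$. By Lemma \ref{modp}, $E\cap M_1=1$. So $E$ is elementary abelian and is faithful on the module $pC/W$, which is generated by thin vectors. By Proposition \ref{thin}, $E$ acts freely on $(b+pC)/W$, and we are done.

In the remaining cases, $M_1=1$ or $a_1\leq a-2$, so $H\cap M_1$ acts freely on $p^2C$. Let $E_0$ be the stabilizer of $b+V$ in $H\cap M$. It acts by translations on $p^2b+p^2V$. Its commutators thus lie in $H\cap M_1$ and fix a point of $p^2C$, so $E_0$ is abelian. By the claim and Proposition \ref{thin}, the subgroup $\{g\in E_0\mid g^p=1\}$ acts freely on $b+V$. Hence so does $E_0$.
\end{proof}

\subsection{Consequences of freeness}
We no longer assume that all the $p$-layers are rigid, and we suppose $m\geq2$.
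\begin{lem}\label{coprime}
Let $R\rtimes Y$ be a normal subgroup of $G$, where $R$ is a $p$-group, $Y$ is a $p'$-group and $[R,Y]\neq1$. Suppose that $R$ contains a normal subgroup $M$ of $G$ such that $R/M$ is elementary abelian and $H\cap M$ acts freely on $pB$. Then some non-trivial element of $R$ centralizes $p^2B$.
\end{lem}
\begin{proof}
After conjugation, $Y$ lies in $H$ and fixes a point $b$. Put $V=pB$, and let $H'$ be the stabilizer in $H$ of $b+V$. By Lemma \ref{modp}, $E_0=R\cap H'$ is elementary abelian. The group $E_0Y$ is normal in $H'$, and so is $E=[E_0,Y]$. Every point of $b+V$ is fixed by an $H'$-conjugate of $Y$, which is an $E$-conjugate of $Y$. Hence
\begin{equation}\label{cover}
b+V=E\cdot(b+V^Y),\qquad\text{and so}\qquad|E\cdot b|\geq|V:V^Y|.
\end{equation}
If $E=1$, then $Y$ centralizes $V$, hence so does $[R,Y]$. Assume now that $E\neq1$, and let $I$ be the augmentation ideal of $\Z[E]$. Note that $C_E(Y)=1$.

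We show that $IV\subseteq I\cdot b$. The image of $b$ modulo $I\cdot b$ is fixed by $EY$. So by \eqref{cover}, every vector of $\overline V=V/(I\cdot b)$ is $E$-conjugate to a vector fixed by $Y$. It follows that $Y$ centralizes both $\overline V/I\overline V$ and $I\overline V/I^2\overline V$. The latter is a quotient of $E\otimes(\overline V/I\overline V)$, in which $Y$ fixes no non-zero vector. Hence $I\overline V=I^2\overline V$, that is, $I\overline V=0$.

Let $I_0$ be the kernel of $i\mapsto i\cdot b$ and put $J=I/I_0$, a commutative nilpotent ring. The ideal $I_0$ annihilates $I\cdot b$, hence $IV$. The image of $E$ in the abelian group $1+J$ has order $|E\cdot b|$ and lies in $[1+J,Y]$, which has order $|J:J^Y|\leq|V:V^Y|$. By \eqref{cover}, this image is all of $[1+J,Y]$.

If $pJ=0$, then $pIV=0$ and $E$ centralizes $pV=p^2B$. Otherwise let $a\geq1$ be maximal with $p^aJ\neq0$. As $p^aJ/p^aJ^2$ is a non-zero quotient of $E$, we have $[1+p^aJ,Y]\neq1$. So there is $s\in E\setminus\{1\}$ with $s-1\in p^aI+I_0$. Then $(s-1)^2V\subseteq p^{2a}(I\cdot b)=0$. Since $s^p=1$, this gives $p(s-1)V=0$.
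\end{proof}

\begin{lem}\label{last}
Consider a series in which $N_i$ is a $p$-group and $H_i$ acts freely on $pB$. Suppose that at most one index $k>i$ has $w_k>1$, and that for such an index $L_k$ is pure or $w_k=p$. Then $k$ exists and $m\leq3$. Moreover, with $x,Q,P$ as in Lemma \ref{fixed}, the group $P/(P\cap N_i)$ is elementary abelian, and the vector $\overline x=\sum_{x'\in Qx}x'\in B^Q$ has order $p^m$.
\end{lem}
\begin{proof}
The group $N_i$ centralizes $U$. By freeness on $pB$, no translation by a non-zero vector of $U$ preserves an $H_i$-orbit. So Lemma \ref{transl} shows that $k$ exists and that $N_k$ centralizes $U$. As $Qx\subseteq N_kx$, we get $p^{m-1}\overline x=|Qx|\,p^{m-1}x\neq0$.

For $l\leq k$, the group $P\cap N_l$ normalizes the Hall subgroup $Q\cap N_l$ of $N_l$. By Proposition-Definition \ref{weight}, its image in $L_l$ is trivial for $i<l<k$ and elementary abelian for $l=k$. So $P/(P\cap N_i)$ is elementary abelian. The stabilizer in $P$ of the coset $0+p(B^Q)$ meets $N_i$ trivially by Lemma \ref{modp}, so it is elementary abelian too. Lemma \ref{ring} gives $p^3(B^Q)=0$.
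\end{proof}

\begin{prop}\label{border}
Let $N$ be a rigid layer with blocks of size $p^j$, and suppose that $m=j+2$. Then every series with $N_1=N$ bounds the system.
\end{prop}
\begin{proof}
Otherwise $\prod_{l>1}w_l\leq p$. By Lemma \ref{bottom}, we can apply Lemma \ref{last} with $i=1$. So $m=3$ and $j=1$. Keep the notation $k,x,Q,P,\overline x$ of that lemma.

\emph{Step 1: $|P\overline x|\leq p^2$.} The size of $P\overline x$ is at most the number of $Q$-orbits in $PQx$, which is the $p$-part of $|PQx|$. We have $|PQx|=n_1\cdots n_k$, where $n_l$ is the size of the orbit of $N_{l-1}x$ under the stabilizer of $N_lx$ in $PQ$. If $L_l$ is a $q$-layer with $q\neq p$, the image of $Q\cap N_l$ contains $A_l$, so $n_l$ is a power of $q$. If $L_l$ is a mixed $p$-layer, then $N_{l-1}x$ is the only point of its block fixed by the normal subgroup $Q\cap N_l$ of $PQ$, by Lemmas \ref{unique} and \ref{fixed}(i). So $n_l=1$. If $L_l$ is a pure $p$-layer, then $n_l\leq w_l$. Thus $|P\overline x|\leq\prod_lw_l\leq p^2$.

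\emph{Step 2.} Replace $P$ by the stabilizer of the coset $0+\langle P\overline x\rangle$, and repeat until the process stops. Now $P$ is transitive on the group $B'$ generated by $\Delta=P\overline x$. It is still true that $|\Delta|\leq p^2$ and that $P/(P\cap N)$ is elementary abelian.

Let $K$ be the centralizer of $B'$ in $P$. It acts on $B'$ by translations, so $K\cap N=1$ by (A2). Hence $K$ is central in $P$ and $K^p=1$. Its translation vectors form a subgroup $F_0$ of $B'$ which is killed by $p$ and centralized by $P$. By transitivity,
\begin{equation}\label{count}
|P:K|\geq|B':F_0|.
\end{equation}
The group $P/K$ is not abelian. Indeed, otherwise $[P,P]\leq K\cap N=1$, and Lemma \ref{ring} gives $g\in P^p\leq N$ with $g\cdot0=p^2\overline x$. This non-trivial element would fix a point of $pB$.

\emph{Step 3: $|p\Delta|=|\Delta|=p^2$.} As $P$ is not abelian, $P\cap N$ contains a central element $z\neq1$ of $P$. Since $z\notin K$, it moves every vector of $\Delta$. It normalizes $Q$ and lies in a normal $p$-subgroup, so it commutes with $Q$. Therefore it moves every point of $Qx$, and $\nu_z\overline x$ is a sum of block sums. Rigidity gives $\nu_zp\overline x=0$, so $z$ moves $p\overline x$, and hence every vector of $p\Delta$. Thus $\Delta$ embeds in $\Delta/\langle z\rangle\times p\Delta$. If $|p\Delta|\leq p$, both factors have at most $p$ elements and $P/K$ is abelian, contrary to Step 2.

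\emph{Step 4.} Choose $x_1,\dots,x_s\in\Delta$ such that the groups $F_i=F_{i-1}+\Z x_i$ increase strictly up to $F_s=B'$. Let $P_i$ be the centralizer of $F_i$ in $P$, so that $P_0=P$ and $P_s=K$. We have $|P_0:P_1|=p^2\leq|F_1:F_0|$.

Let $i\geq2$. Then $|P_{i-1}:P_i|\leq p$, since $P_{i-1}$ is a $p$-group fixing one of the $p^2$ vectors of $\Delta$. If $|F_i:F_{i-1}|=p$, then $P_{i-1}$ fixes $px_i$, hence $x_i$ by Step 3, and $P_i=P_{i-1}$. So $|P_{i-1}:P_i|<|F_i:F_{i-1}|$ in all cases. Now \eqref{count} forces $s=1$. But then $p\Delta$ consists of $p^2$ non-zero elements of the group $\Z px_1$ of order $p^2$, which is absurd.
\end{proof}

\section{Bounding Dehornoy's class}
It remains to find one series that works for all the primes at once.
\begin{thm}\label{series}
Let $G$ be a solvable group acting faithfully and transitively on a finite set $X$. Suppose that a $p$-system for $(G,X)$ is given for each prime $p$, possibly with $B=0$. Then some series bounds all of them. In particular, the product of their exponents is at most $|X|$.
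\end{thm}
\begin{proof}
The last assertion follows from the first and Proposition-Definition \ref{weight}(i). We use induction on $|X|$. If $|X|=1$, then $G=1$ and all the systems are zero. Let $|X|>1$, and write $p^{m_p}$ for the exponent of the $p$-system.

If Proposition \ref{descent} applies to some layer $N$ for every prime, we conclude by induction on $X/N$. We also conclude in the following situation:
\begin{itemize}
\item[$(\ast)$] for some prime $p$, there is an initial segment $N_0<\dots<N_i$ of a series, with $i\geq1$, which is made of pure $p$-layers and such that every series extending it bounds the $p$-system.
\end{itemize}
Indeed, by Proposition \ref{descent} the systems for the other primes descend to $X/N_i$ with no loss of exponent, and induction provides a series bounding them.

Assume that neither situation occurs. By Propositions \ref{descent}, \ref{small} and \ref{border}, every layer of $G$ is rigid, and a layer with blocks of size $p^j$ has $m_p\geq j+3$.

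Let $p$ be any prime with $O_p(G)\neq1$, and let $(H,B)$ be the $p$-system. There is a $p$-layer, so $m_p\geq4$. By Lemma \ref{moves},
\begin{equation}\label{faithful}
\text{no non-trivial element of $O_p(G)$ centralizes $p^2B$.}
\end{equation}
Take a maximal initial segment made of pure $p$-layers, and let $M$ be its last term.

Suppose that the $M$-orbits have size at least $p^{m_p-1}$, and let $N_k$ be the first term with this property. By Proposition \ref{free}, $H_{k-1}$ acts freely on $pB$. A series through $N_0<\dots<N_k$ that does not bound the $p$-system has $w_l=1$ for all $l>k$, and Lemma \ref{last} then gives $m_p\leq3$. So there is no such series, and $(\ast)$ holds, contrary to our assumption. Hence the $M$-orbits have size at most $p^{m_p-2}$, and $H\cap M$ acts freely on $pB$ by Proposition \ref{free}.

Suppose that $M\neq O_p(G)$. A layer $N/M$ of $G/M$ below $O_p(G)/M$ is a $p$-layer, and it is mixed by maximality. Let $A\leq N/M$ be its minimal normal subgroup, put $R/M=C_{N/M}(A)$, and let $R\rtimes Y$ be the preimage of $O_{p'}(N/R)$. As in Lemma \ref{unique}, $Y$ acts non-trivially on $A$. Lemma \ref{coprime} now contradicts \eqref{faithful}. Thus $H\cap O_p(G)$ acts freely on $pB$, for every such prime $p$.

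Suppose that $G$ is not nilpotent. Let $F$ be its Fitting subgroup and let $L/F$ be a minimal normal subgroup of $G/F$, say a $q$-group. As $L$ is not nilpotent, a Sylow $q$-subgroup of $L$ acts non-trivially on $O_p(G)$ for some $p\neq q$. Then $L=O_p(G)\rtimes Y$ with $[O_p(G),Y]\neq1$. Lemma \ref{coprime}, with $R=M=O_p(G)$, again contradicts \eqref{faithful}.

So $G$ is nilpotent. For a prime $p$ dividing $|G|$, the group $H\cap O_p(G)$ is then the Sylow $p$-subgroup of $H$, and is transitive on $B$. It also acts freely on $pB$, although $|pB|<|B|$. This contradiction ends the proof.
\end{proof}

The second theorem of the introduction is the case where $H=G$ and the systems come from the primary quotients of $B$, since a surjective $1$-cocycle defines a transitive affine action.

\begin{thm}\label{main}
Let $S$ be an indecomposable cycle set of size $n$ and class $d$. Then $d\leq n$. If $\G$ is nilpotent, then $d$ divides $n$.
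\end{thm}
\begin{proof}
Apply Theorem \ref{series} to the systems of Example \ref{bracesystem}. We obtain a series of $\G$ such that $d$ divides $\prod_lw(N_l/N_{l-1})$, and this product is at most $n$. Minimal normal subgroups of a nilpotent group are central. So if $\G$ is nilpotent, all the layers are pure and the product equals $n$.
\end{proof}

\begin{cor}
Let $S$ be an indecomposable cycle set of size $n$ and class $d$.
\begin{enumerate}[label=(\roman*)]
\item The permutation $s\mapsto s*s$ has order at most $n$.
\item The product of the distinct primes dividing $|\G|$ is at most $n$.
\item The germ of $S$ has order at most $n^n$.
\item If $d$ is a prime power, then $d$ divides $n$.
\end{enumerate}
\end{cor}
\begin{proof}
The germ has order $d^n$ (\cite{rcc}). The order of $s\mapsto s*s$ divides $d$, and $d$ has the same prime divisors as $|\G|$ (\cite{fei}). In particular, $\G$ is nilpotent in case (iv).
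\end{proof}

\begin{ex}
The cycle set $\Z/n\Z$ with $s*t=t+1$ is indecomposable and has class $n$. So the largest class of an indecomposable cycle set of size $n$ is exactly $n$.
\end{ex}

\begin{ex}
The bound can also be almost reached with primes that do not divide $n$. Let $F$ be the field with $4^i$ elements and $\varphi$ its automorphism of order $2$. Choose $\gamma\in F$ with $\varphi(\gamma)=\gamma+1$. The maps
$$(\mu,v,u)\longmapsto\bigl(\varphi^\varepsilon(\mu),\ t\varphi^\varepsilon(v)+w\varphi^\varepsilon(\mu),\ t\varphi^\varepsilon(u)\bigr),\qquad\varepsilon\in\{0,1\},\ w\in F,\ t\in F^\times,$$
form a group acting affinely and regularly on $(\gamma+\F_2)\times F\times F^\times$. This defines a brace with additive group $\F_2\times F\times F^\times$. If $\zeta$ generates $F^\times$, the $\lambda$-orbit of $(1,0,\zeta)$ generates the additive group, and this vector is fixed by the core-free subgroup given by $\varepsilon=0$ and $w=0$. By \cite[Theorem 3.1]{bcj}, the cosets of such a subgroup form an indecomposable cycle set whose permutation brace is the given one. Here $n=2\cdot4^i$ and $d=2(4^i-1)=n-2$. For $i=1$ these are the values $n=8$ and $d=6$ observed in \cite{fei}.
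\end{ex}

\end{document}
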